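\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\type}{type}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{innercustomtheorem}{Theorem}
\newenvironment{customtheorem}[1]
{\renewcommand\theinnercustomtheorem{#1}\innercustomtheorem}
{\endinnercustomtheorem}

\theoremstyle{definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{notation}[theorem]{Notation}
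\newtheorem{para}[theorem]{}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\title[Self-extensions and bounded Betti numbers]{Finiteness of modules without self-extensions, and the Auslander-Reiten Conjecture for modules of bounded Betti numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{13D07, 13D02, 13C14, 16E45}
\keywords{Vanishing of Ext; Auslander-Reiten Conjecture; Betti numbers; Periodic resolutions; DG modules}

\begin{document}

\begin{abstract}
Let $R$ be a commutative Noetherian local ring of dimension $d$. We prove that only finitely many $R$-modules $M$ of a given size satisfy $\Ext^i_R(M,M)=0$ for $1\le i\le d+2$, and we bound their number. If such a module also satisfies $\Ext_R^{>0}(M,R)=0$, then either its resolution is eventually periodic or its Betti numbers tend to infinity. This proves the Auslander-Reiten Conjecture for all modules of bounded Betti numbers, with no hypothesis on $R$, and shows that finitely many Ext modules suffice. We give applications to quasi-deformations, to Cohen-Macaulay modules of small multiplicity, and to a class of Gorenstein rings.
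\end{abstract}

\maketitle

\section{Introduction}

In this paper, $(R,\fm,k)$ denotes a commutative Noetherian local ring, and $R$-modules are finitely generated.

One way to prove that a module is free is to show that the vanishing of Ext forces its Betti numbers down. Dey, Ghosh and Saha \cite{DGS2} do this with CM (Cohen-Macaulay) modules whose multiplicity is less than twice their type or their number of generators. The relevant Betti or Bass numbers then drop at every step, so finitely many Ext modules decide the matter. When equality holds, the same estimates give only boundedness. That is a much weaker conclusion: Gasharov and Peeva \cite{GP90} constructed modules with constant Betti numbers and non-periodic resolutions, disproving a conjecture of Eisenbud \cite{Ei80}. Our aim is to treat all modules of bounded Betti numbers at once. We do so by counting modules instead of estimating ranks.

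\begin{notation}\label{notation}
Set $d:=\dim(R)$. Set $q:=d$ if $R$ contains a field, and $q:=d+1$ otherwise. For an $R$-module $M$ and $n\ge 0$, put
\[
b_n(M):=\beta_n^R(M)+\beta_{n+1}^R(M)+\dots+\beta_{n+q}^R(M).
\]
\end{notation}

\begin{customtheorem}{A}[See Theorem~\ref{thm:finite}]\label{thm-A}
There is an integer $c$, depending only on $R$, with the following property. For every $b\ge 1$, there are at most $2^{cb^2}$ isomorphism classes of $R$-modules $M$ such that $b_0(M)\le b$ and $\Ext^i_R(M,M)=0$ for $1\le i\le q+1$.
\end{customtheorem}

For finite dimensional algebras, finiteness of this kind follows from Voigt's lemma on open orbits, as observed by Happel \cite{Ha95}. Christensen and Sather-Wagstaff \cite{CSW08}, and then Nasseh and Sather-Wagstaff \cite{NSW17}, used that idea to show that a local ring has only finitely many semidualizing modules. The passage to a finite dimensional DG algebra, and the use of truncated DG modules there, are taken from \cite{NSW17}. Theorem~\ref{thm-A} needs no condition on $\End_R(M)$ and only $q+1$ vanishing Ext modules. Dao and Shipman \cite{DS17} proved a related result for rigid maximal CM modules over graded isolated singularities.

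Applied to the syzygies of a single module, Theorem~\ref{thm-A} shows that the phenomenon of \cite{GP90} requires self-extensions of low degree.

\begin{customtheorem}{B}[See Theorem~\ref{thm:periodic}]\label{thm-B}
Suppose that $\Ext^{i}_R(M,R)=0$ for all $i\ge 1$ and $\Ext^i_R(M,M)=0$ for $1\le i\le q+1$. Then either $\lim_{n\to\infty}\beta^R_n(M)=\infty$, or the minimal free resolution of $M$ is eventually periodic.
\end{customtheorem}

Our main application concerns the following conjecture.

\begin{conjecture}[Auslander-Reiten \cite{AR75}]\label{ARC}
If $\Ext^i_R(M,M\oplus R)=0$ for all $i\ge 1$, then $M$ is free.
\end{conjecture}

It is known for modules of finite complete intersection dimension \cite{AY98,AB00}, for modules of minimal multiplicity \cite{HSV04,DGS2}, over normal rings \cite{HL04,KOT22}, and over rings satisfying Auslander's condition \cite{CH10}. It is elementary for eventually periodic modules. These results do not cover modules of bounded Betti numbers, which may have infinite complete intersection dimension \cite{GP90} and may violate Auslander's condition \cite{JS04}. Recent examples show that some restriction matters. The conjecture fails for noncommutative Artin algebras \cite{OA26}, and over commutative Gorenstein rings the first one or two self-extensions of a nonfree module can vanish \cite{BM26,CGI26}.

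\begin{customtheorem}{C}[See Theorem~\ref{thm:ARC}]\label{thm-C}
Let $M$ be an $R$-module.
\begin{enumerate}[\rm(1)]
\item If $\Ext^i_R(M,M\oplus R)=0$ for all $i\ge 1$, then $M$ is free or $\lim_{n\to\infty}\beta_n^R(M)=\infty$. In particular, Conjecture~\ref{ARC} holds for every module of bounded Betti numbers.
\item Let $b\ge 1$ and $N:=2^{cb^2}$, with $c$ as in Theorem~\ref{thm-A}. If $b_n(M)\le b$ for $0\le n\le N$ and $\Ext^i_R(M,M\oplus R)=0$ for $1\le i\le N+q+1$, then $M$ is free.
\end{enumerate}
\end{customtheorem}

The next theorem collects situations in which boundedness is not assumed over $R$ but can be deduced. Part (2) covers the equality cases of two multiplicity bounds in \cite{DGS2}, with no assumption of minimal multiplicity.

\begin{customtheorem}{D}[See Corollaries~\ref{cor:deform}, \ref{cor:mult} and \ref{cor:Gor}]\label{thm-D}
Conjecture~\ref{ARC} holds for $M$ in each of the following cases.
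\begin{enumerate}[\rm(1)]
\item There is a quasi-deformation $R\to R'\leftarrow S$ such that $M\otimes_RR'$ has bounded Betti numbers over $S$.
\item There is a nonzero CM module $L$ such that either $e(L)\le 2\type(L)$ and $\Ext^{\gg0}_R(M,L)=0$, or $e(L)\le 2\mu(L)$ and $\Tor_{\gg 0}^R(M,L)=0$.
\item $R$ is Gorenstein, and the Poincar\'e series of all $R$-modules have a common denominator $f(t)g(t)$, where $f$ is irreducible over $\mathbb Q$ and $g$ is a product of distinct cyclotomic polynomials.
\end{enumerate}
\end{customtheorem}

These results fall short of deciding Conjecture~\ref{ARC}, even for Gorenstein rings. For modules whose Betti numbers tend to infinity, Theorem~\ref{thm-C} gives only a weak growth estimate. We also do not prove the generalized conjecture, in which Ext is assumed to vanish only in large degrees, for modules of bounded Betti numbers. Our argument needs the vanishing in low degrees. For noncommutative algebras this is unavoidable, by an example of Schulz \cite{Sc86}.

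The paper is organized as follows. Section~\ref{sec:prelim} records the facts we quote and a lemma on syzygies. Theorem~\ref{thm-A} is proved in Section~\ref{sec:finite}, and Theorem~\ref{thm-B} in Section~\ref{sec:periodic}. Section~\ref{sec:ARC} contains Theorems~\ref{thm-C} and~\ref{thm-D}.

\section{Preliminaries}\label{sec:prelim}

We write $\lambda(-)$, $\mu(-)$ and $e(-)$ for length, minimal number of generators and multiplicity. The $n$th syzygy of $M$ in its minimal free resolution is $\Omega^nM$, and $P^R_M(t):=\sum_n\beta_n^R(M)t^n$. Thus $b_0(\Omega^nM)=b_n(M)$. Complexes are graded homologically, and $H^i:=H_{-i}$.

\begin{para}\label{para:flat}
There is a flat local homomorphism $R\to R'$ such that $\fm R'$ is the maximal ideal of $R'$, and $R'$ is complete with algebraically closed residue field. The numbers $d$ and $q$ are the same for $R$ and $R'$. The functor $-\otimes_RR'$ preserves Betti numbers and commutes with Ext. If $M\otimes_RR'\cong M'\otimes_RR'$, then $M\cong M'$ by \cite[2.5.8]{EGA}.
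\end{para}

\begin{lemma}\label{lem:Voigt}
Let $\Lambda$ be a finite dimensional algebra over an algebraically closed field, presented by $g$ generators and by relations of degree at most $2$, not necessarily homogeneous. Then there are at most $2^{gn^2}$ isomorphism classes of $n$-dimensional $\Lambda$-modules $Z$ with $\Ext^1_\Lambda(Z,Z)=0$.
\end{lemma}

\begin{proof}
The $\Lambda$-module structures on an $n$-dimensional vector space form a closed subset $V$ of affine $gn^2$-space, defined by equations of degree at most $2$. By B\'ezout's inequality \cite[Cor.~1]{He83}, $V$ has at most $2^{gn^2}$ irreducible components. The isomorphism classes are the orbits of $\mathrm{GL}_n$ on $V$. If $\Ext^1_\Lambda(Z,Z)=0$, then the orbit of $Z$ is open by Voigt's lemma \cite[\S1]{Ga75}. Orbits are irreducible, so the closure of an open orbit is a component. Distinct open orbits are disjoint, so they give distinct components.
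\end{proof}

The next lemma is needed only to pass from bounded sequences to sequences with a bounded subsequence. Ratios of consecutive Betti numbers are also studied in \cite{Ki26}.

\begin{lemma}\label{lem:ratio}
For every $R$-module $M$, there is a constant $C$ such that $b_n(M)\le C\beta_n^R(M)$ for all $n\ge d$.
\end{lemma}

\begin{proof}
Let $F$ be the minimal free resolution of $M$, and set $B_n:=\Omega^{n+1}M\subseteq F_n$. The uniform Artin-Rees theorem of Aberbach, Hosry and Striuli \cite{AHS15} gives an integer $h$ such that $\fm^jF_n\cap B_n\subseteq \fm^{j-h}B_n$ for all $n\ge d$ and $j\ge h$. Taking $j=h+1$, we see that $B_n/\fm B_n$ is a subquotient of $F_n/\fm^{h+1}F_n$. So $\beta_{n+1}^R(M)\le\lambda(R/\fm^{h+1})\,\beta_n^R(M)$ for $n\ge d$, and the assertion follows.
\end{proof}

\begin{lemma}\label{lem:syz}
Suppose that $\Ext^i_R(M,R)=0$ for $1\le i\le N$. Set $M_n:=\Omega^nM$.
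\begin{enumerate}[\rm(1)]
\item If $0\le m\le n$, $i\ge1$ and $i+n\le N$, then $\Ext^i_R(M_n,M_m)\cong\Ext^{i+n-m}_R(M,M)$.
\item If $0\le m<n\le N$ and $M_m\cong M_n\ne0$, then $\Ext^{n-m}_R(M,M)\neq0$.
\item If $\pd_R(M)\le N$, then $M$ is free.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $F$ be the minimal free resolution of $M$.

(1) We have $\Ext^i_R(M_n,M_m)\cong\Ext^{i+n}_R(M,M_m)$. The exact sequences $0\to M_{j+1}\to F_j\to M_j\to0$ give $\Ext^{l+1}_R(M,M_{j+1})\cong\Ext^l_R(M,M_j)$ whenever $1\le l<N$. Apply this $m$ times.

(2) The sequence $0\to M_n\to F_{n-1}\to M_{n-1}\to 0$ does not split, because $0\ne M_n\subseteq\fm F_{n-1}$. Hence, by (1),
\[
0\ne\Ext^1_R(M_{n-1},M_n)\cong\Ext^1_R(M_{n-1},M_m)\cong\Ext_R^{n-m}(M,M).
\]

(3) If $p:=\pd_R(M)\ge1$, then $\Ext^p_R(M,R)\ne0$ by Nakayama's lemma.
\end{proof}

\section{Finiteness of modules with vanishing self-extensions}\label{sec:finite}

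We attach to each $R$-module a module over one fixed finite dimensional algebra. We then show that this assignment preserves rigidity and separates the modules of Theorem~\ref{thm-A}. Until Theorem~\ref{thm:finite}, assume that $R$ is complete and $k$ is algebraically closed.

\begin{para}\label{para:A}
Let $W:=k$ if $R$ contains a field, and let $W$ be a Cohen ring for $k$ otherwise. Set $Q:=W[[x_1,\dots,x_d]]$, and map the variables to a system of parameters of $R$. Then $(Q,\fn,k)$ is a regular local ring of dimension $q$, and $R$ is a finite $Q$-algebra. Fix a minimal generating set $t_1,\dots,t_q$ of $\fn$.

Adjoining to $Q$ finitely many roots of monic polynomials, we obtain a $Q$-algebra $A_0$ which is finite free over $Q$ and surjects onto $R$. Tate's construction \cite[Prop.~2.1.10]{Av98} extends $A_0\to R$ to a surjective quasi-isomorphism $A\to R$, where $A=\bigoplus_{i\ge0}A_i$ is a commutative DG algebra and each $A_i$ is finite free over $Q$. Set
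\[
U:=A/\fn A,\qquad r:=\dim_k(U_0\oplus\dots\oplus U_q).
\]

If $X$ is a semifree DG $A$-module, then $X\otimes_A-$ and $\Hom_A(X,-)$ preserve quasi-isomorphisms and short exact sequences. For a DG $A$-module $Y$, we abbreviate $H^i(\Hom_A(X,Y))$ to $H^i(X,Y)$.
\end{para}

\begin{lemma}\label{lem:X}
Let $M$ be an $R$-module with minimal free resolution $F$. There is a semifree DG $A$-module $X_M$ with $\beta^R_i(M)$ basis elements in each degree $i$, and with $R\otimes_AX_M\cong F$. The natural map $X_M\to M$ is a quasi-isomorphism, and $H^i(X_M,X_{M'})\cong\Ext^i_R(M,M')$ for every $R$-module $M'$.
\end{lemma}

\begin{proof}
Begin with $X^{(0)}:=A^{\beta_0^R(M)}$. Suppose that $X^{(n)}$ is semifree with $R\otimes_AX^{(n)}=F_{\le n}$. The map $X^{(n)}\to F_{\le n}$ is a surjective quasi-isomorphism, so it is surjective on cycles. For each basis element $f$ of $F_{n+1}$, lift $\partial f$ to a cycle of $X^{(n)}$, and adjoin a basis element of degree $n+1$ having that cycle as its boundary. This defines $X^{(n+1)}$. Let $X_M$ be the union of the $X^{(n)}$. Then $X_M\to F\to M$ is a quasi-isomorphism. Finally, $\Hom_A(X_M,X_{M'})$ is quasi-isomorphic to $\Hom_A(X_M,M')=\Hom_R(F,M')$.
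\end{proof}

\begin{para}\label{para:Z}
For an $R$-module $M$, write $X=X_M$ and define
\[
Z_M:=X\big/\big(\fn X+X_{>q}+\partial X_{q+1}\big).
\]
This is a DG $U$-module concentrated in degrees $0,\dots,q$, and
\begin{equation}\label{eq:dim}
\dim_kZ_M\le r\cdot b_0(M).
\end{equation}
As a complex of $Q$-modules, $X$ is a free resolution of $M$. So $H_i(X/\fn X)=\Tor_i^Q(M,k)=0$ for $i>q$, and the surjection $X/\fn X\to Z_M$ is a quasi-isomorphism. We write $\pi_M\colon X_M\to Z_M$ for the quotient map.
\end{para}

\begin{lemma}\label{lem:Koszul}
Let $M$ and $M'$ be $R$-modules.
\begin{enumerate}[\rm(1)]
\item If $\Ext^i_R(M,M')=0$ for $1\le i\le q+1$, then $H^1(X_M,Z_{M'})=0$.
\item If $H^1(X_M,Z_{M'})=0$, then the map $H^0(X_M,X_{M'})\to H^0(X_M,Z_{M'})$ induced by $\pi_{M'}$ is surjective.
\end{enumerate}
\end{lemma}

\begin{proof}
For $0\le j\le q$, set $Y_j:=X_{M'}/(t_1,\dots,t_j)X_{M'}$ and $E^i_j:=H^i(X_M,Y_j)$. Then $E_0^i\cong\Ext^i_R(M,M')$ and $E^i_q\cong H^i(X_M,Z_{M'})$. Since $X_{M'}$ is free over $Q$, the element $t_j$ is regular on $Y_{j-1}$. This gives exact sequences
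\[
E^i_{j-1}\xrightarrow{\ t_j\ }E^i_{j-1}\longrightarrow E^i_j\longrightarrow E^{i+1}_{j-1}.
\]
By induction on $j$, every $E^i_j$ is a finitely generated $Q$-module.

(1) Induction on $j$ shows that $E^i_j=0$ for $1\le i\le q+1-j$. In particular, $E^1_q=0$.

(2) If $E^1_j=0$, then $E^1_{j-1}=t_jE^1_{j-1}$, so $E^1_{j-1}=0$ by Nakayama's lemma. Thus $E^1_j=0$ for all $j$. Hence each map $E^0_{j-1}\to E^0_j$ is surjective.
\end{proof}

\begin{para}\label{para:Lambda}
Fix a homogeneous $k$-basis of $U_0\oplus\dots\oplus U_q$. Let $\Lambda$ be the $k$-algebra generated by symbols $\varepsilon_0,\dots,\varepsilon_q$ and $\delta$, together with one symbol $[u]$ for each basis element $u$, subject to the relations below. Extend $[-]$ linearly, put $[u]:=0$ for $u\in U_{>q}$, and put $\varepsilon_i:=0$ for $i\notin\{0,\dots,q\}$. The $\varepsilon_i$ are orthogonal idempotents with sum $1$, and
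\begin{gather*}
\delta\varepsilon_i=\varepsilon_{i-1}\delta,\qquad [u]\varepsilon_i=\varepsilon_{i+|u|}[u],\qquad \delta^2=0,\\
[1]=1,\qquad [u][v]=[uv],\qquad \delta[u]-(-1)^{|u|}[u]\delta=[\partial u]
\end{gather*}
for all $i\in\mathbb Z$ and all homogeneous $u,v\in U$.

Thus $\Lambda$ has $g:=r+q+2$ generators and relations of degree at most $2$. It is finite dimensional, being spanned by the elements $[u]\varepsilon_i$ and $[u]\delta\varepsilon_i$. By construction, the $\Lambda$-modules are the DG $U$-modules concentrated in degrees $0,\dots,q$, and the $\Lambda$-linear maps are the morphisms of DG modules. In particular, each $Z_M$ is a $\Lambda$-module.
\end{para}

\begin{proposition}\label{prop:key}
Let $M$ be an $R$-module with $\Ext^i_R(M,M)=0$ for $1\le i\le q+1$.
\begin{enumerate}[\rm(1)]
\item $\Ext^1_\Lambda(Z_M,Z_M)=0$.
\item If $M'$ is any $R$-module with $Z_{M'}\cong Z_M$ over $\Lambda$, then $M'\cong M$.
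\end{enumerate}
\end{proposition}

\begin{proof}
Write $X=X_M$, $Z=Z_M$ and $\pi=\pi_M$. By Lemma~\ref{lem:Koszul}.(1), $H^1(X,Z)=0$.

(1) Let $0\to Z\to E\xrightarrow{\rho}Z\to0$ be an exact sequence of $\Lambda$-modules. It induces an exact sequence of complexes
\[
0\to\Hom_A(X,Z)\to\Hom_A(X,E)\to\Hom_A(X,Z)\to0.
\]
Since $H^1(X,Z)=0$, the right-hand map is surjective on cycles of degree $0$. So there is a morphism $\sigma\colon X\to E$ with $\rho\sigma=\pi$. Now $\fn E=0$ and $E_{>q}=0$. Therefore $\sigma$ kills $\fn X$ and $X_{>q}$, and it kills $\partial X_{q+1}$ because it commutes with the differentials. Hence $\sigma$ factors through $\pi$, and the induced map $Z\to E$ splits $\rho$.

(2) Let $\alpha\colon Z\to Z_{M'}$ be an isomorphism. Then $H^1(X,Z_{M'})\cong H^1(X,Z)=0$. By Lemma~\ref{lem:Koszul}.(2), there is a morphism $\varphi\colon X\to X_{M'}$ such that $\pi_{M'}\varphi$ is homotopic to $\alpha\pi$. Reducing modulo $\fn$ and using \ref{para:Z}, we find that $k\otimes_Q\varphi$ is a quasi-isomorphism. The cone of $\varphi$ is a bounded below complex of finite free $Q$-modules, and it becomes exact modulo $\fn$. So it is exact, by Nakayama's lemma. Thus $H_0(\varphi)\colon M\to M'$ is an isomorphism of modules over $H_0(A)=R$.
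\end{proof}

We now return to an arbitrary local ring $R$.

\begin{theorem}\label{thm:finite}
There is an integer $c$, depending only on $R$, such that for every $b\ge1$ there are at most $2^{cb^2}$ isomorphism classes of $R$-modules $M$ with $b_0(M)\le b$ and $\Ext^i_R(M,M)=0$ for $1\le i\le q+1$.
\end{theorem}

\begin{proof}
By \ref{para:flat}, we may assume that $R$ is complete and $k$ is algebraically closed. Choose one module $M$ in each of the classes in question. By Proposition~\ref{prop:key} and \eqref{eq:dim}, the $\Lambda$-modules $Z_M$ are pairwise non-isomorphic, have no self-extensions, and have dimension at most $rb$. By Lemma~\ref{lem:Voigt}, their number is at most
\[
\sum_{n=0}^{rb}2^{gn^2}\le 2^{gr^2b^2+1}.
\]
So $c:=gr^2+1$ has the required property.
\end{proof}

It follows that, for modules of a given size, the hypothesis of Conjecture~\ref{ARC} is a finite condition.

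\begin{corollary}\label{cor:determinacy}
For every $b\ge1$ there is an integer $N$ with the following property. If $b_0(M)\le b$ and $\Ext^i_R(M,M\oplus R)=0$ for $1\le i\le N$, then $\Ext^i_R(M,M\oplus R)=0$ for all $i\ge1$.
\end{corollary}

\begin{proof}
Consider the finitely many modules counted in Theorem~\ref{thm:finite}. For each of them for which $\Ext^i_R(M,M\oplus R)\ne0$ for some $i\ge 1$, take the least such $i$. Let $N$ be the maximum of these integers and $q+1$.
\end{proof}

\section{Periodicity of resolutions}\label{sec:periodic}

The hypothesis $\Ext_R^{>0}(M,R)=0$ carries the vanishing of self-extensions from $M$ to all of its syzygies. Theorem~\ref{thm:finite} can therefore be applied to the syzygies simultaneously.

\begin{theorem}\label{thm:periodic}
Let $M$ be an $R$-module with $\Ext^i_R(M,R)=0$ for all $i\ge1$ and $\Ext^i_R(M,M)=0$ for $1\le i\le q+1$. Then one of the following holds.
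\begin{enumerate}[\rm(1)]
\item $M$ is free.
\item There are $m\ge0$ and $p\ge q+2$ such that $\Omega^mM\cong\Omega^{m+p}M\neq0$. In this case, $\Ext^{jp}_R(M,M)\ne0$ for all $j\ge1$.
\item For every $b\ge1$, at most $2^{cb^2}$ integers $n$ satisfy $b_n(M)\le b$. In this case, $\lim_{n\to\infty}\beta_n^R(M)=\infty$.
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose that $M$ is not free, and set $M_n:=\Omega^nM$. By Lemma~\ref{lem:syz}.(3), $M_n\ne0$ for all $n$.

First assume that $M_m\cong M_{m+p}$ for some $m\ge 0$ and $p\ge1$. Then $M_m\cong M_{m+jp}$ for all $j\ge1$. Lemma~\ref{lem:syz}.(2) gives $\Ext^{jp}_R(M,M)\ne0$, and the case $j=1$ forces $p\ge q+2$. So (2) holds.

Otherwise the $M_n$ are pairwise non-isomorphic. By Lemma~\ref{lem:syz}.(1), $\Ext^i_R(M_n,M_n)\cong\Ext^i_R(M,M)=0$ for $1\le i\le q+1$ and all $n$. Since $b_0(M_n)=b_n(M)$, Theorem~\ref{thm:finite} gives the bound in (3). Hence $b_n(M)\to\infty$, and so $\beta_n^R(M)\to\infty$ by Lemma~\ref{lem:ratio}.
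\end{proof}

\begin{remark}
Let $R$ be a Gorenstein Artinian local ring containing a field. Then $q=0$, and $\Ext^{>0}_R(M,R)=0$ for every $M$. In this case Theorem~\ref{thm:periodic} says that a module with bounded Betti numbers is eventually periodic as soon as $\Ext^1_R(M,M)=0$.
\end{remark}

\section{Application to the Auslander-Reiten Conjecture}\label{sec:ARC}

\begin{theorem}\label{thm:ARC}
Let $M$ be an $R$-module, and let $c$ be as in Theorem~\ref{thm:finite}.
\begin{enumerate}[\rm(1)]
\item Suppose that $\Ext^i_R(M,M\oplus R)=0$ for all $i\ge1$, and that $M$ is not free. Then, for every $b\ge 1$, at most $2^{cb^2}$ integers $n$ satisfy $b_n(M)\le b$, and $\lim_{n\to\infty}\beta_n^R(M)=\infty$.
\item Let $b\ge1$ and $N:=2^{cb^2}$. Suppose that $b_n(M)\le b$ for $0\le n\le N$, and that $\Ext^i_R(M,M\oplus R)=0$ for $1\le i\le N+q+1$. Then $M$ is free.
\end{enumerate}
\end{theorem}

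\begin{proof}
(1) The hypotheses exclude the first two alternatives of Theorem~\ref{thm:periodic}.

(2) Set $M_n:=\Omega^nM$. By Lemma~\ref{lem:syz}.(1), $\Ext^i_R(M_n,M_n)=0$ for $1\le i\le q+1$ and $0\le n\le N$. So the $N+1$ modules $M_0,\dots,M_N$ lie in at most $N$ isomorphism classes, by Theorem~\ref{thm:finite}. Choose $m<n\le N$ with $M_m\cong M_n$. Since $\Ext^{n-m}_R(M,M)=0$, Lemma~\ref{lem:syz}.(2) shows that $M_n=0$. Then $M$ is free by Lemma~\ref{lem:syz}.(3).
\end{proof}

A quasi-deformation is a diagram $R\to R'\leftarrow S$ of local homomorphisms in which the first map is flat, and the second is surjective with kernel generated by an $S$-regular sequence. When $\pd_S(M\otimes_RR')<\infty$, the following corollary recovers the known case of finite complete intersection dimension.

\begin{corollary}\label{cor:deform}
Suppose that $\Ext^i_R(M,M\oplus R)=0$ for all $i\ge1$. If there is a quasi-deformation $R\to R'\leftarrow S$ such that $M\otimes_RR'$ has bounded Betti numbers over $S$, then $M$ is free.
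\end{corollary}

\begin{proof}
We may assume that $S$ and $R'$ are complete. Write $R'=S/(\mathbf x)$, where $\mathbf x$ is an $S$-regular sequence of length $s$, and set $M':=M\otimes_RR'$. Since $\Ext^2_{R'}(M',M')=0$, the lifting theorem of Auslander, Ding and Solberg \cite[Prop.~1.7]{ADS93} gives an $S$-module $L$ such that $\mathbf x$ is $L$-regular and $L/\mathbf xL\cong M'$. Then
\[
P^S_{M'}(t)=(1+t)^sP^S_L(t)\qquad\text{and}\qquad P^S_L(t)=P^{R'}_{M'}(t)=P^R_M(t).
\]
So $\beta_n^R(M)\le\beta_n^S(M')$ for all $n$, and Theorem~\ref{thm:ARC}.(1) applies.
\end{proof}

The estimate in the next proof is that of \cite[Lem.~5.1]{DGS1}. When the multiplicity inequality is strict, it forces finite projective dimension by itself \cite[Thm.~A]{DGS2}.

\begin{corollary}\label{cor:mult}
Suppose that $\Ext^i_R(M,M\oplus R)=0$ for all $i\ge1$. Then $M$ is free if there is a nonzero CM $R$-module $L$ satisfying one of the following conditions.
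\begin{enumerate}[\rm(1)]
\item $e(L)\le2\type(L)$ and $\Ext^{\gg0}_R(M,L)=0$.
\item $e(L)\le2\mu(L)$ and $\Tor^R_{\gg0}(M,L)=0$.
\end{enumerate}
In particular, Conjecture~\ref{ARC} holds for every CM module $M$ with $e(M)\le2\type(M)$, and over every CM ring with $e(R)\le2\type(R)$.
\end{corollary}

\begin{proof}
We may assume that $k$ is infinite. Then there is an $L$-regular system of parameters $\mathbf x$ of $L$ with $\lambda(L/\mathbf xL)=e(L)$. Passing to $L/\mathbf xL$ preserves the type, the number of generators, and the eventual vanishing of Ext or Tor. So we may assume that $L$ has finite length. Matlis duality then turns (2) into (1), and we assume (1).

Let $F$ be the minimal free resolution of $M$, and set $\tau:=\type(L)$. The differentials of $\Hom_R(F,L)$ vanish on socles. If $\Ext^n_R(M,L)=0$, then the socle of $\Hom_R(F_n,L)$ lies in the image of $\Hom_R(F_{n-1},L)$. Comparing lengths gives
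\[
\tau\,\beta_n^R(M)\le(\lambda(L)-\tau)\,\beta_{n-1}^R(M)\le\tau\,\beta_{n-1}^R(M).
\]
Thus the Betti numbers of $M$ are bounded, and Theorem~\ref{thm:ARC}.(1) applies. For the last assertion, take $L=M$ or $L=R$ in (1).
\end{proof}

The final result applies to all modules over certain Gorenstein rings. The idea of factoring a common denominator of Poincar\'e series is due to \c{S}ega \cite{Se03}. The new point is that $g(t)$ may vanish at $t=1$.

\begin{corollary}\label{cor:Gor}
Let $R$ be Gorenstein. Suppose that there are $f,g\in\mathbb Z[t]$ such that $f$ is irreducible over $\mathbb Q$, $g$ is a product of distinct cyclotomic polynomials, and $f(t)g(t)P^R_L(t)$ is a polynomial for every $R$-module $L$. Then Conjecture~\ref{ARC} holds for every $R$-module.
\end{corollary}

\begin{proof}
Suppose that $\Ext^{>0}_R(M,M\oplus R)=0$, and set $M^*:=\Hom_R(M,R)$. Then $M$ and $M^*$ are maximal CM, and $M^{**}\cong M$. Duality gives $\Ext^i_R(M^*,M^*)\cong\Ext^i_R(M,M)$, so $M^*$ satisfies the same vanishing as $M$.

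By adjunction, $\RHom_R(M\otimes^{\mathbf L}_RM^*,R)\simeq\RHom_R(M,M)\simeq\End_R(M)$. Since $R$ is a dualizing complex, it follows that $M\otimes^{\mathbf L}_RM^*\simeq\RHom_R(\End_R(M),R)$. The right-hand side has no homology in positive degrees. So $\Tor^R_{>0}(M,M^*)=0$, and hence $P^R_M\,P^R_{M^*}=P^R_{M\otimes_RM^*}$.

Write these three series as $h_1/fg$, $h_2/fg$ and $h_3/fg$, with polynomials $h_1,h_2,h_3$. Then $h_1h_2=h_3fg$, so $f$ divides $h_1$ or $h_2$ in $\mathbb Q[t]$. Therefore one of $P^R_M$ and $P^R_{M^*}$ is a rational function with denominator $g$. Its poles are simple and lie on the unit circle, so its coefficients are bounded. By Theorem~\ref{thm:ARC}.(1), one of $M$ and $M^*$ is free. Hence $M$ is free.
\end{proof}

\end{document}
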